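\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Constrained Willmore minimizers in higher codimension]
{Explicit constrained Willmore minimizers for an open set of conformal classes in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the least Willmore energy of tori in $S^n$ with prescribed conformal class $(a,b)$. For all reduced classes with $b\le 6/5$ we prove an explicit lower bound which is independent of $n$ and, for $n\ge5$, accurate to within four percent. For the rhombic classes $a=1/2$ in this range, and for all classes near them, we solve the problem exactly in every codimension at least three: the unique minimizer is a flat torus in $S^5$ of energy $\pi^2\big(b+\frac{1+2p}{b}-\frac{3p^2}{b^3}\big)$, where $p=a(1-a)$. In rhombic classes with $b>3/2$ this torus is no longer minimizing. The proof replaces the round metric in the Li--Yau argument by a family of round metrics moving along the surface.
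\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

The Willmore energy of an immersion $f\colon M\longrightarrow S^n$ of a closed surface is the M\"obius invariant
\[
\W(f)=\int_M(1+|H|^2)\,dA ,
\]
where $H$ is the mean curvature vector. Among tori its minimum is $2\pi^2$, attained by the Clifford torus. This was shown by Marques and Neves \cite{MN} for $n=3$, and for all $n$ in a recent preprint of Ni and Wang \cite{NW}.

The constrained Willmore problem asks for the minimum in each conformal class. Up to orientation every conformal torus is one of
\[
T^2_{(a,b)}=\R^2\big/\,2\pi\big(\Z(1,0)+\Z(a,b)\big),\qquad 0\le a\le\tfrac12,\quad b>0,\quad a^2+b^2\ge1 .
\]
We call such $(a,b)$ \emph{reduced}, and we write $\omega_n(a,b)$ for the infimum of $\W$ over smooth conformal immersions $T^2_{(a,b)}\longrightarrow S^n$. Minimizers exist if $\omega_n(a,b)<8\pi$, see \cite{KS,KL,Ri}, but few have been identified.

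Ndiaye and Sch\"atzle \cite{NS} proved that products of circles minimize in the rectangular classes $(0,b)$ with $b$ close to $1$. The conjectural picture for all $b$ is described in \cite{HP}. Heller and Ndiaye \cite{HN} found the minimizers in $S^3$ for $b\ne1$ close to $1$ and $a$ small depending on $b$. Both results are perturbations of the Clifford torus. In the hexagonal class $(\frac12,\frac{\sqrt3}{2})$ the unique minimizer for $n\ge5$ is the equilateral minimal torus in $S^5$, see Kusner and Wang \cite[Theorem 6.2]{KW}. For results in high genus see \cite{HH}.

The classical lower bound in a conformal class is the conformal area of Li and Yau \cite{LY}, from which Montiel and Ros \cite{MR} obtained
\begin{equation}\label{MR}
\W(f)\ge\frac{4\pi^2b}{1+b^2-p},\qquad p:=a(1-a).
\end{equation}
A bound of this kind discards the mean curvature, so it can only detect minimizers that are minimal surfaces. In this paper we keep the mean curvature. Our candidates are the flat tori
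\begin{equation}\label{flat}
f_{(a,b)}=\frac{\Big(\sqrt{b^2-p}\;e^{iu},\ \sqrt{1-a}\;e^{i(x-au)},\ \sqrt a\;e^{i(x+(1-a)u)}\Big)}{\sqrt{1+b^2-p}},\qquad u:=\frac yb ,
\end{equation}
in $S^5\subset\C^3$, which are familiar from the study of the conformal area \cite{MR,Br2}. They are conformal immersions of $T^2_{(a,b)}$, and a direct computation gives
\[
\W(f_{(a,b)})=\pi^2\Big(b+\frac{1+2p}{b}-\frac{3p^2}{b^3}\Big).
\]

\begin{The}[Main Theorem]\label{Main}
There is $a_0<\frac12$ such that for every $n\ge5$ and every reduced $(a,b)$ with $a\ge a_0$ and $b\le\frac65$,
\[
\omega_n(a,b)=\pi^2\Big(b+\frac{1+2p}{b}-\frac{3p^2}{b^3}\Big).
\]
The minimizers are precisely the M\"obius images of $f_{(a,b)}$.
\end{The}

The constant $a_0$ does not depend on $b$ or $n$. Apart from the hexagonal class, the tori $f_{(a,b)}$ in the theorem are not minimal. Since they span $S^5$, all tori of these classes in $S^3$ and $S^4$ have strictly larger energy. The Main Theorem rests on the following estimate, which needs no restriction on $a$.

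\begin{The}\label{Lower}
Let $(a,b)$ be reduced with $b\le\frac65$, and let $n\ge3$. Every conformal immersion $f\colon T^2_{(a,b)}\longrightarrow S^n$ satisfies
\begin{equation}\label{lower}
\W(f)\ge\pi^2\Big(b+\frac{1+2p}{b}-\frac{p(1-p)}{b^3}\Big)
=\W(f_{(a,b)})-\pi^2\,\frac{p(1-2a)^2}{b^3}.
\end{equation}
\end{The}

The last term vanishes for $a=0$ and $a=\frac12$, and it is always less than four percent of $2\pi^2$. At $(\frac12,\frac65)$, for instance, \eqref{MR} gives about $2.19\,\pi^2$, whereas \eqref{lower} gives the exact value, about $2.34\,\pi^2$. Some upper bound on $b$ is necessary in both theorems.

\begin{Pro}\label{Unstable}
For $b>\frac32$ the torus $f_{(1/2,b)}$ is not a local minimizer of $\W$ among conformal immersions of $T^2_{(1/2,b)}$ into $S^5$.
\end{Pro}

\begin{Rem}
These results fall short of a solution for all conformal classes. The number $\frac65$ comes from our estimates, the rhombic classes with $\frac65<b\le\frac32$ are not decided, and we do not compute $a_0$. For non-rectangular classes in $S^3$ and $S^4$ we obtain only lower bounds.
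\end{Rem}

We use several known ideas. The balancing argument extends that of Hersch \cite{He} and Li and Yau \cite{LY}. Conformality is used to change the Dirichlet form as in \cite{MR}, and Fourier estimates for the Willmore energy of flat tori go back to Chen \cite{Ch} and \cite{LY}. From Ni and Wang \cite{NW} we take the observation that the second Fourier coefficient of the equation $|f|^2=1$ controls the eccentricity of the first harmonic of $f$. We work in the light cone model, as in \cite{Br1}, and the functional in Lemma \ref{observation} is closely related to the energy of the point pair maps of H\'elein \cite{Hel} and Ma \cite{Ma}. The proofs below are self-contained. In particular they do not use the existence of minimizers.

Section \ref{strategy} contains the basic inequality and the choice of the moving metric. In Section \ref{constants} we compute the constants attached to the candidates. Theorem \ref{Lower} is proved in Section \ref{global}, the Main Theorem in Section \ref{local}, and Proposition \ref{Unstable} in Section \ref{instability}.

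\section{Strategy and main observations}\label{strategy}

Let $\langle\cdot,\cdot\rangle$ be the Minkowski product on $\R^{n+1,1}=\R\times\R^{n+1}$, negative on the first factor. A \emph{lift} of $f$ is a map $Y=e^\psi(1,f)$ with $\psi$ a smooth function. It is a spacelike immersion with the same conformal structure as $f$.

\begin{Lem}[Main observation]\label{observation}
Let $Y$ be a lift of an immersion $f\colon M\longrightarrow S^n$ of a closed surface, and let $V\colon M\longrightarrow\R^{n+1,1}$ be smooth with $\langle V,Y\rangle=-1$. Then, in the metric induced by $Y$,
\begin{equation}\label{basic}
\W(f)\ge\int_M\Big(-\langle dY,dV\rangle-\langle V,V\rangle+|\langle V,dY\rangle|^2\Big)\,dA .
\end{equation}
Equality holds if $\frac12\Delta Y-V$ is pointwise a multiple of $Y$.
\end{Lem}

\begin{proof}
The vectors $Y$ and $\mathbf H=\frac12\Delta Y$ are normal to the immersion $Y$, and $\langle\mathbf H,Y\rangle=-1$. We claim that
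\begin{equation}\label{lift}
\W(f)=\int_M\langle\mathbf H,\mathbf H\rangle\,dA .
\end{equation}
For $Y=(1,f)$ this holds because $\mathbf H=(0,H-f)$. Moreover,
\[
e^{-\psi}\Delta(e^\psi Y)=\Delta Y+2\,dY(\nabla\psi)+(\Delta\psi+|\nabla\psi|^2)Y
\]
has Minkowski square $\langle\Delta Y,\Delta Y\rangle-4\Delta\psi$. So the integral in \eqref{lift} is the same for all lifts.

Let $V^\perp$ be the normal part of $V$. The vector $\mathbf H-V^\perp$ is orthogonal to the null vector $Y$. Therefore
\[
0\le\langle\mathbf H-V^\perp,\mathbf H-V^\perp\rangle
=\langle\mathbf H,\mathbf H\rangle-\langle\Delta Y,V\rangle+\langle V,V\rangle-|\langle V,dY\rangle|^2 .
\]
Integration gives both assertions.
\end{proof}

A point of hyperbolic space $\{\langle V,V\rangle=-1,\ V_0>0\}$ determines a round metric on $S^n$. For such a constant $V$, inequality \eqref{basic} says that $\W$ dominates the area in that metric, which is the starting point of \cite{LY}. We let $V$ run along a circle adapted to $f$. The right hand side of \eqref{basic} then becomes a quadratic expression in a sphere valued map, and Fourier series apply.

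On $T^2_{(a,b)}$ we use the conformal frame $\partial_1=b\,\partial_x$, $\partial_2=\partial_u$. We write $\av$ for the mean value in the flat metric, $\|X\|^2=\av|X|^2$, and
\[
\widehat\W=\frac{b}{4\pi^2}\,\W .
\]
Then \eqref{basic} reads
\begin{equation}\label{EV}
\widehat\W(f)\ge\E_V:=\av\Big(-\langle V,V\rangle\langle\partial_1Y,\partial_1Y\rangle+\sum_{i=1}^2\big(\langle V,\partial_iY\rangle^2-\langle\partial_iY,\partial_iV\rangle\big)\Big).
\end{equation}

Split $\R^{n+1,1}=\R\times\C\times\R^{n-1}$. For $s\ge0$ put $c=\sqrt{1+s^2}$, $\varepsilon=c-1$ and
\[
v=(c,se^{iu},0),\qquad N=(s,ce^{iu},0),\qquad T=(0,ie^{iu},0).
\]
The lift with $\langle Y,v\rangle=-1$ has the form
\[
Y=v+\alpha N+\beta T+(0,0,\zeta),\qquad \alpha^2+\beta^2+|\zeta|^2=1 .
\]
We encode it in the map
\begin{equation}\label{X}
X=(\Theta,\zeta)\colon T^2_{(a,b)}\longrightarrow S^n,\qquad\Theta=(\alpha+i\beta)e^{iu},
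\end{equation}
and we set $w=\av\alpha$ and $\D X=(\partial_2\Theta+i\varepsilon\Theta,\ \partial_2\zeta)$.

\begin{Lem}\label{twoforms}
If $f$ is conformal, then $\av(\partial_1X\cdot\D X)=0$ and
\begin{equation}\label{two}
\E_v=\|\partial_1X\|^2-scw-s^2+s^2\|\beta\|^2=\|\D X\|^2+scw .
\end{equation}
\end{Lem}

\begin{proof}
From $v'=sT$, $N'=cT$ and $T'=sv-cN$ we get
\[
\partial_2Y=s\beta\,v+(\partial_2\alpha-c\beta)N+(s+c\alpha+\partial_2\beta)T+(0,0,\partial_2\zeta).
\]
Inserting this into \eqref{EV} gives the first expression. It also gives
\[
\av\langle\partial_2Y,\partial_2Y\rangle=\|\D X\|^2+2scw+s^2-s^2\|\beta\|^2
\]
and $\langle\partial_1Y,\partial_2Y\rangle=\partial_1X\cdot\D X+s\,\partial_1\beta$. By conformality the former equals $\|\partial_1X\|^2$ and the latter vanishes.
\end{proof}

We label the characters of $T^2_{(a,b)}$ by
\[
e_k=\exp\Big(i\big(jx+(l+(\tfrac12-a)j)u\big)\Big),\qquad k=(j,l),\quad j\in\Z,\quad l\in\Z+\tfrac j2 .
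\]
The Fourier coefficients of $X$, $\Theta$, $\zeta$ are denoted by $X_k\in\C^{n+1}$, $\Theta_k\in\C$, $\zeta_k\in\C^{n-1}$. Here $X$ is regarded as $\R^{n+1}$-valued, so that
\[
|X_k|^2=\tfrac12\big(|\Theta_k|^2+|\Theta_{-k}|^2\big)+|\zeta_k|^2 .
\]
The dot product is extended complex bilinearly. The three characters in \eqref{flat} are $e_{(0,1)}$, $e_-:=e_{(1,-1/2)}$ and $e_+:=e_{(1,1/2)}$.

\begin{Def}\label{balanced}
Let $0\le\kappa\le1$. The pair $(f,s)$ is \emph{$\kappa$-balanced} if
\[
X_{(0,0)}=0,\qquad\zeta_{(0,\pm1)}=0,\qquad\Theta_{(0,1)}=w\ge|w'|,\quad\text{where } w':=\Theta_{(0,-1)},
\]
and one of the following holds:
\[
\text{(i)}\ \ s=\kappa w,\qquad\qquad\text{(ii)}\ \ 0\le s\le\kappa w\ \text{ and }\ |w'|=w .
\]
\end{Def}

\begin{Lem}\label{balancing}
For every immersion $f\colon T^2_{(a,b)}\longrightarrow S^n$ and every $\kappa\in[0,1]$ there are a M\"obius transformation $\Phi$ and $s\ge0$ such that $(\Phi\circ f,s)$ is $\kappa$-balanced.
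\end{Lem}

\begin{proof}
For $P\in\R^{n+1}$ let $B_P$ be the M\"obius transformation induced by the boost taking $(\sqrt{1+|P|^2},P)$ to $(1,0)$. It is the flow, for time $\operatorname{arsinh}|P|$, of a vector field of length at most one. Hence
\begin{equation}\label{acute}
B_P(\xi)\cdot\xi>0\qquad\text{for }|P|\le1,\ \xi\in S^n .
\end{equation}
The map \eqref{X} is $X=B_{P(u)}(f)$ with $P(u)=(se^{iu},0)$.

Let $\mathcal K$ be the set of maps $K(u)=K_1\cos u+K_2\sin u$ into $\R^{n+1}$ with $\|K\|\le1$. By polar decomposition,
\[
K(u)=\iota\big(we^{iu}+w'e^{-iu}\big)
\]
with a linear isometry $\iota\colon\C\longrightarrow\R^{n+1}$, $w'\in\C$ and $1\ge w\ge|w'|$. The numbers $w$ and $|w'|$ depend continuously on $K$, and so does $\iota$ where $w>|w'|$. Thus for each integer $\nu\ge1$ the circle
\[
P_K(u)=s\,\iota(e^{iu}),\qquad s=\min\{\kappa w,\ \nu(w-|w'|)\},
\]
depends continuously on $K\in\mathcal K$.

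For $|\xi|<1$ let $\Phi_\xi(z)=\xi+(1-|\xi|^2)(z+\xi)/|z+\xi|^2$ be the usual M\"obius dilation of $S^n$, and for $|\xi|=1$ put $\Phi_\xi\equiv\xi$. Let $A(\xi,K)$ be the mean of $B_{P_K(u)}(\Phi_\xi\circ f)$, and let $K'(\xi,K)\in\mathcal K$ be its $L^2$-projection to the span of $\cos u$ and $\sin u$. As $f$ has finite fibres, dominated convergence shows that $A$ and $K'$ are continuous on $\{|\xi|\le1\}\times\mathcal K$. By \eqref{acute}, $A\cdot\xi>0$ for $|\xi|=1$.

Let $\Pi$ be the nearest point projection to the closed unit ball. Brouwer's theorem gives a fixed point of $(\xi,K)\longmapsto(\Pi(\xi-A),K')$. At this point $|\xi|=1$ would force $A\cdot\xi\le0$. Hence $|\xi|<1$, $A=0$ and $K'=K$.

Now let $\nu\to\infty$ along a subsequence for which $\xi,\iota,s,w,w'$ converge. In the limit the mean still vanishes, so $|\xi|<1$ by \eqref{acute}. We have $s\le\kappa w$, with equality if $w>|w'|$. Finally, an orthogonal transformation makes $\iota$ the standard inclusion.
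\end{proof}

\section{The constants of the candidate surfaces}\label{constants}

From now on, except in Section \ref{instability}, $(a,b)$ is reduced and $b\le\frac65$. Put
\[
q=b^2+p,\qquad m=b^2-p,\qquad D=q^2+(2q-1)m=4b^4-m(m+1).
\]
Note that $q\ge1+a(1-2a)\ge1$. Define
\[
\mu=\frac{m(m+1)}{4b^4},\qquad w_*=\sqrt\mu,\qquad s_*=(q-1)\sqrt{\frac mD},\qquad c_*=q\sqrt{\frac{m+1}D},
\]
so that $c_*^2=1+s_*^2$ and $1-\mu=D/(4b^4)$. Further let
\[
\kappa=\frac{s_*}{w_*},\qquad\lambda=\frac{\kappa c_*}2=\frac{b^2q(q-1)}D,\qquad\theta=\frac{b^2-\lambda}{b^2+\lambda},\qquad\rho=\theta b^2+p,\qquad d=\rho-1 .
\]
Using $2b^2=q+m$ one finds
\begin{equation}\label{identities}
c_*^2+2\lambda=q,\qquad 2(b^2+\lambda)(1-\mu)=2q-1 .
\end{equation}
The number $\E_*:=p+b^2\mu$ is $b/(4\pi^2)$ times the right hand side of \eqref{lower}.

The two expressions in \eqref{two} lead to the functions
\begin{align*}
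\varphi_0(w,s)&=b^2(1-w^2)-scw-s^2,\\
\varphi_1(w,s)&=p(1-w^2)+c^2w^2+scw,\\
\varphi(w,s)&=\theta\varphi_0+\varphi_1=\rho(1-w^2)+c^2w^2+(1-\theta)scw-\theta s^2 .
\end{align*}
The weight $\theta$ plays the role of a Lagrange multiplier for the conformal constraint.

\begin{Lem}\label{numbers}
We have $\varphi_0(w_*,s_*)=\varphi_1(w_*,s_*)=\E_*$, and
\begin{equation}\label{convex}
\varphi(w,\kappa w)\ge(1+\theta)\E_*+\kappa^2(w^2-\mu)^2\qquad\text{for all }w\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{bounds}
\begin{gathered}
\mu\ge0.314,\qquad\kappa\le0.565,\qquad\kappa^2\le0.32,\qquad0.63\le\theta\le1,\\
0\le d\le\tfrac13,\qquad d\le1.19\,\kappa\mu .
\end{gathered}
\end{equation}
\end{Lem}

\begin{proof}
The first assertion follows from \eqref{identities} and $s_*c_*w_*=2\lambda\mu$. Since $1-\theta=2\lambda/(b^2+\lambda)$, the identities \eqref{identities} also give
\begin{equation}\label{critical}
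\rho=c_*^2+(1-\theta)\lambda,\qquad(1-\theta)(c_*^2+s_*^2)=4\lambda(\theta-\mu).
\end{equation}
These equations say that $\partial_w\varphi$ and $\partial_s\varphi$ vanish at $(w_*,s_*)$. With $h=(c_*^2+s_*^2)/c_*\ge c_*$ they can be written as
\begin{equation}\label{theta}
\theta=\frac{h+2\kappa\mu}{h+2\kappa}\in[\mu,1],\qquad d=\kappa^2\Big(\mu+(\theta-\mu)\frac{c_*}h\Big)\in[0,\theta\kappa^2].
\end{equation}
As a function of $t=w^2$, the expression $\varphi(w,\kappa w)$ is the sum of $\kappa^2t^2$, an affine function, and the convex function $(1-\theta)\kappa t\sqrt{1+\kappa^2t}$. Its derivative vanishes at $t=\mu$. This proves \eqref{convex}.

We turn to the numerical bounds. From $m\ge b^2-\frac14$ we get $4\mu\ge1+\frac1{2b^2}-\frac3{16b^4}$. The right hand side decreases for $b^2\ge\frac34$, and its value at $b=\frac65$ gives $\mu\ge0.314$.

Next we show $s_*^2\le\frac1{10}$. With $z=q-1\in[0,0.69]$ this is the inequality $(10z^2-2z-1)m\le(1+z)^2$. Since $0<m\le1.88-z$, it suffices to check it for $m=1.88-z$, where it becomes
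\[
z\,(19.8z-10z^2-4.76)\le2.88 .
\]
The bracket is increasing on $[0,0.69]$ with final value $4.141$, and $0.69\cdot4.141<2.86$.

It follows that $\kappa^2\le0.1/0.314<0.565^2<0.32$ and $1\le h\le1.145$. The fraction in \eqref{theta} increases in $h$ and $\mu$ and decreases in $\kappa$. Hence $\theta\ge(1+1.13\cdot0.314)/2.13>0.63$. Finally
\[
\frac{\kappa\theta}\mu=\kappa+\Big(\frac1\mu-1\Big)\frac{\kappa h}{h+2\kappa}\le0.565+2.185\cdot\frac{0.565\cdot1.145}{2.275}<1.19 .
\]
Together with $d\le\theta\kappa^2$ this gives the bounds for $d$.
\end{proof}

\section{A global lower bound}\label{global}

Call the indices $(0,0)$, $(0,\pm1)$, $(\pm1,\pm\frac12)$ \emph{low} and all others \emph{high}. Signs are chosen independently. For a high index $k=(j,l)$ set
\[
\Gamma(k)=\begin{cases}\frac34j^2+l^2-1,&j\ne0,\\ l^2-\frac43,&j=0.\end{cases}
\]
Thus $\Gamma=2$ at $(\pm1,\pm\frac32)$ and $(\pm2,0)$, $\Gamma=\frac83$ at $(0,\pm2)$, $\Gamma=3$ at $(\pm2,\pm1)$, and $\Gamma\ge6$ at every other high index. In all cases $2|l|\le\frac32\Gamma(k)$. We measure the high part of $X$ by
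\[
G=\Big(1-\frac{w^2}4\Big)\sum_{k\text{ high}}\Gamma(k)|X_k|^2 .
\]
It is comparable to the squared $W^{1,2}$-norm of that part, with universal constants.

By Lemma \ref{balancing} and \eqref{EV}, Theorem \ref{Lower} is a consequence of the following quantitative statement.

\begin{The}\label{quantitative}
Let $f$ be conformal and let $(f,s)$ be $\kappa$-balanced, with $\kappa$ as in Section \ref{constants}. Then
\[
\E_v\ge\E_*+\tfrac1{200}\,G .
\]
\end{The}

\begin{proof}
The proof has three steps: we diagonalize $\E_v$, we use $|X|=1$ to control its negative directions, and we prove the resulting inequality in three real variables. Throughout,
\begin{equation}\label{small}
s^2\le0.32\,w^2,\qquad\varepsilon\le\tfrac12s^2\le0.16\,w^2,\qquad s^2=\varepsilon(2+\varepsilon)\le2.16\,\varepsilon .
\end{equation}

\subsection*{Step (1): Fourier expansion}
Since $\av(\partial_xX\cdot\D X)=0$,
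\begin{equation}\label{shear}
\|\D X\|^2=\big\|\D X+(a-\tfrac12)\partial_xX\big\|^2-(\tfrac14-p)\|\partial_xX\|^2 .
\end{equation}
The operator $\partial_2+(a-\frac12)\partial_x$ multiplies $e_{(j,l)}$ by $il$. Add $\theta$ times the first expression in \eqref{two} to the second and use $\|X\|=1$. With $\sigma(j,l)=(\rho-\frac14)j^2+l^2-\rho$ this gives
\begin{equation}\label{expansion}
\begin{split}
(1+\theta)\E_v={}&\rho+(1-\theta)scw-\theta s^2+\theta s^2\|\beta\|^2\\
&+\sum_k\sigma(j,l)|\zeta_k|^2+\sum_k\sigma(j,l+\varepsilon)|\Theta_k|^2 .
\end{split}
\end{equation}

Let $k^*=(0,2)-k$. The function $\beta=\operatorname{Im}(\Theta e^{-iu})$ has Fourier coefficients of modulus $\frac12|\Theta_k-\overline{\Theta_{k^*}}|$ at the indices $\pm(k-(0,1))$. For $k$ in the set $I=\{(0,-1),(\pm1,\pm\frac12)\}$ these ten indices are distinct. From $\theta\ge0.63$ and $|z-z'|^2\ge\frac89|z|^2-8|z'|^2$ we obtain
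\begin{equation}\label{beta}
\theta s^2\|\beta\|^2\ge s^2\sum_{k\in I}\big(0.28\,|\Theta_k|^2-2.52\,|\Theta_{k^*}|^2\big).
\end{equation}
We insert this into \eqref{expansion} and collect terms.

The indices $k^*$ with $k\in I$ are high and have $l\ge\frac32$. For them $(l+\varepsilon)^2-2.52s^2\ge l^2-2l\varepsilon$ by \eqref{small}. Also $\sigma\ge\Gamma$ at high indices, because $0\le d\le\frac13$. So every high coefficient of $\Theta$ or $\zeta$ has weight at least
\[
\Gamma(k)-2|l|\varepsilon\ge\big(1-\tfrac32\varepsilon\big)\Gamma(k)\ge\big(1-\tfrac14w^2\big)\Gamma(k).
\]
As $\Gamma$ is even, the high indices contribute at least $G$.

The low coefficients of $\zeta$ contribute nothing, since they either vanish or have weight $\sigma(\pm1,\pm\frac12)=0$. For those of $\Theta$ we have
\begin{align*}
\sigma(0,1+\varepsilon)&=c^2-\rho,&\sigma(0,-1+\varepsilon)&\ge-d-s^2,\\
\sigma(\pm1,\tfrac12+\varepsilon)&=\varepsilon+\varepsilon^2\ge\tfrac12s^2,&\sigma(\pm1,-\tfrac12+\varepsilon)&\ge-\tfrac12s^2 .
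\end{align*}
Put $A_\pm=\big(|\Theta_{(1,\pm1/2)}|^2+|\Theta_{(-1,\pm1/2)}|^2\big)^{1/2}$, with the same sign throughout. We have shown
\begin{equation}\label{step1}
(1+\theta)\E_v\ge\varphi(w,s)-(d+0.72\,s^2)|w'|^2+s^2\big(0.78\,A_+^2-0.22\,A_-^2\big)+G .
\end{equation}

\subsection*{Step (2): the constraint $|X|=1$}
For every index $k_0\ne0$ we have $\sum_kX_{k+k_0}\cdot\overline{X_k}=0$. Let $S(k_0)$ be the part of this sum in which both $k$ and $k+k_0$ are low. By Definition \ref{balanced},
\begin{equation}\label{lowlow}
\begin{split}
S(0,2)&=w\,\overline{w'},\\
S(j,-\tfrac32)&=w\,\Theta_{(j,-1/2)}+w'\,\overline{\Theta_{(-j,1/2)}},\qquad j=\pm1 .
\end{split}
\end{equation}
We claim that
\begin{equation}\label{Sbound}
|S(0,2)|^2\le\tfrac23\,G,\qquad|S(\pm1,-\tfrac32)|^2\le\tfrac{17}{24}\,G .
\end{equation}

Fix one of these three $k_0$ and let $C$ be the corresponding constant. Join each index $k$ to $k+k_0$ by an edge. Every line $k+\Z k_0$ contains no low index, one, or two adjacent ones. Delete the edges between two low indices. Orient the remaining edges away from the low indices of their line, or in the direction of $k_0$ if there are none. Then every edge ends at a high index, and no two edges end at the same index. The sum over the remaining edges is $-S(k_0)$, so Cauchy--Schwarz yields
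\[
|S(k_0)|^2\le\Big(\sum_{k\text{ high}}\Gamma(k)|X_k|^2\Big)\Big(\sum_k\eta(k)|X_k|^2\Big),\qquad\eta(k)=\sum_{k\to k'}\frac1{\Gamma(k')} .
\]
The index $(0,0)$ is irrelevant, as $X_{(0,0)}=0$. An index with one outgoing edge has $\eta\le\frac12\le\frac34C$. This covers all high indices and $(0,\pm1)$. The indices with two outgoing edges are the following.
\begin{itemize}
\item For $k_0=(0,2)$ they are $(\pm1,\pm\frac12)$, and $\eta=\frac12+\frac16=C$.
\item For $k_0=(j,-\frac32)$ they are $\pm(j,\frac12)$. Their neighbours are $\pm(0,2)$ and $\pm(2j,-1)$, and $\eta=\frac38+\frac13=C$.
\end{itemize}
The indices $(0,\pm1)$ carry mass at least $w^2$. Hence $\sum\eta(k)|X_k|^2\le C(1-\frac14w^2)$, which proves \eqref{Sbound}.

Suppose $w>0$. From \eqref{lowlow}, \eqref{Sbound} and $|w'|\le w$ we get
\begin{equation}\label{control}
w^2|w'|^2\le\tfrac23G,\qquad A_-\le A_++r,\quad\text{where } r^2=\frac{17\,G}{12\,w^2}.
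\end{equation}
Maximizing over $A_+$ gives
\[
0.22\,A_-^2-0.78\,A_+^2\le\frac{0.22\cdot0.78}{0.56}\,r^2\le0.44\,\frac G{w^2}.
\]
Since $0.99-0.44\,s^2/w^2>0$, the last two terms of \eqref{step1} add up to at least
\[
\frac G{100}+\Big(0.99-0.44\frac{s^2}{w^2}\Big)\cdot\frac32\,w^2|w'|^2 .
\]
We conclude that
\begin{equation}\label{step2}
\begin{gathered}
(1+\theta)\E_v\ge\Psi(s)+\frac G{100},\\
\Psi(s):=\varphi(w,s)+\big(1.48\,w^2-d-1.38\,s^2\big)|w'|^2 .
\end{gathered}
\end{equation}
If $w=0$, then $s=0$ and $w'=0$, and \eqref{step2} follows directly from \eqref{step1}.

\subsection*{Step (3): the finite dimensional inequality}
As $\theta\le1$, it remains to show $\Psi(s)\ge(1+\theta)\E_*$. Write $t=w^2$ and $z=\kappa\mu$.

First let $s=\kappa w$. The function $\Psi$ is affine in $|w'|^2\in[0,t]$, so it suffices to check the endpoints. For $w'=0$ we use \eqref{convex}. For $|w'|^2=t$, \eqref{convex} and \eqref{bounds} give
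\[
\Psi(\kappa w)-(1+\theta)\E_*\ge z^2-(2\kappa+1.19)\,zt+(1.48-0.38\,\kappa^2)\,t^2 .
\]
This quadratic form is nonnegative, because
\[
(\kappa+0.595)^2\le1.3456<1.3584\le1.48-0.38\,\kappa^2 .
\]

Now let $|w'|=w$ and $0\le s\le\kappa w$. We have $(sc)''=s(3+2s^2)/c^3\le3s\le1.7$. Hence
\[
\Psi''(s)\le-0.76\,t+1.7\,(1-\theta)-2\theta<0 ,
\]
and again it suffices to check the endpoints. We have just treated $s=\kappa w$. For $s=0$, note that \eqref{convex} at $w=0$ says $\rho\ge(1+\theta)\E_*+z^2$. Therefore
\[
\Psi(0)=\rho-2dt+1.48\,t^2\ge(1+\theta)\E_*+z^2-2.38\,zt+1.48\,t^2 .
\]
Since $1.19^2<1.48$, the proof is complete.
\end{proof}

\section{Identification of the minimizers}\label{local}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $n\ge5$ and let $\delta=1-2a$ be small, in particular $a\ge\frac14$. All constants in this proof, including those implicit in $O(\cdot)$, are independent of $n$, $a$, $b$ and $f$.

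Let $f$ be a conformal immersion with $\W(f)\le\W(f_{(a,b)})$. We show that it is a M\"obius image of $f_{(a,b)}$. By Lemma \ref{balancing} we may assume that $(f,s)$ is $\kappa$-balanced. Since $\widehat\W(f_{(a,b)})=\E_*+p\delta^2/(4b^2)$, Theorem \ref{quantitative} gives $G=O(\delta^2)$.

Let $v_*$ be the circle $v$ for $s=s_*$, and put $r_*=\sqrt{1-\mu}$. The lift of $f_{(a,b)}$ with $\langle Y^*,v_*\rangle=-1$ and the associated map \eqref{X} are
\begin{align*}
Y^*&=r_*\big(\sqrt{m+1},\ \sqrt m\,e^{iu},\ \sqrt{1-a}\,e_-,\ \sqrt a\,e_+,\ 0\big),\\
X^*&=\big(w_*e^{iu},\ r_*\sqrt{1-a}\,e_-,\ r_*\sqrt a\,e_+,\ 0\big)\in\C^3\times\R^{n-5}.
\end{align*}
Write $\zeta_\pm=\zeta_{(1,\pm1/2)}$, and $\zeta^*_\pm$ for the same coefficients of $X^*$.

\subsection*{Step (1): $X$ is close to $X^*$}
We claim that, after an orthogonal transformation of $\R^{n-1}$,
\begin{equation}\label{close}
\|X-X^*\|_{W^{1,2}}^2+|s-s_*|+|w-w_*|+\sum_\pm\big|(\zeta_\pm-\zeta_\pm^*)\cdot\overline{\zeta_\pm^*}\big|=O(G).
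\end{equation}
It is important that the last three terms are not squared.

The first expression in \eqref{two} gives $\E_v\ge b^2-O(w^2+G)$. On the other hand $\E_v\le\E_*+O(\delta^2)$, and $\E_*=\varphi_0(w_*,s_*)\le b^2(1-\mu)$. So for small $\delta$ the number $w$ is bounded below by a positive constant. By \eqref{control}, $|w'|^2=O(G)$. In particular $|w'|\le\frac12w$, and hence $s=\kappa w$.

For every $k_0\ne0$, Cauchy--Schwarz gives $S(k_0)=O(\sqrt G)$. Apply this to \eqref{lowlow} and to
\[
S(j,-\tfrac12)=w\,\Theta_{(j,1/2)}+w'\,\overline{\Theta_{(-j,-1/2)}},\qquad j=\pm1 .
\]
It follows that $A_\pm=O(\sqrt G)$. Thus all Fourier modes of $X$ other than
\[
\big(we^{iu},\ 2\operatorname{Re}(\zeta_-e_-+\zeta_+e_+)\big)
\]
have total squared $W^{1,2}$-norm $O(G)$, and $\|\beta\|^2=O(G)$.

By \eqref{shear}, the equality of the two expressions in \eqref{two} now reads
\[
\varphi_0(w,s)-\varphi_1(w,s)=m(1-w^2)-(s+cw)^2=O(G).
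\]
Along $s=\kappa w$ both summands are decreasing in $w$, and their sum vanishes at $w_*$. Hence $m|w^2-\mu|=O(G)$, which bounds $|w-w_*|$ and $|s-s_*|$.

The equations $\|X\|=1$ and $\av(\partial_xX\cdot\D X)=0$ give
\[
2|\zeta_-|^2+2|\zeta_+|^2=r_*^2+O(G),\qquad a|\zeta_-|^2-(1-a)|\zeta_+|^2=O(G).
\]
Therefore $|\zeta_\pm|^2=|\zeta^*_\pm|^2+O(G)$. Taking $k_0=(2,\pm1)$, $(2,0)$ and $(0,1)$ shows that
\[
\zeta_+\cdot\zeta_+,\quad\zeta_-\cdot\zeta_-,\quad\zeta_+\cdot\zeta_-,\quad\zeta_+\cdot\overline{\zeta_-}
\]
are $O(\sqrt G)$. So the Gram matrix of the real and imaginary parts of $\zeta_\pm$ differs by $O(\sqrt G)$ from that of $\zeta^*_\pm$, which is diagonal and uniformly positive.

Apply the orthogonal transformation of $\R^{n-1}$ that minimizes $\sum_\pm|\zeta_\pm-\zeta^*_\pm|^2$. It preserves balancing, and by Gram--Schmidt the minimum is $O(G)$. Minimality under rotations of the two planes determined by $\zeta^*_\pm$ shows that $\zeta_\pm\cdot\overline{\zeta^*_\pm}$ is real. Hence
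\[
2(\zeta_\pm-\zeta^*_\pm)\cdot\overline{\zeta^*_\pm}=|\zeta_\pm|^2-|\zeta^*_\pm|^2-|\zeta_\pm-\zeta^*_\pm|^2=O(G).
\]
This proves \eqref{close}.

\subsection*{Step (2): the missing part of the mean curvature}
The metric induced by $Y^*$ has the constant conformal factor $b^2r_*^2$ in the frame $\partial_1,\partial_2$. A computation gives
\[
\frac{(\partial_1^2+\partial_2^2+q)\,Y^*}{2b^2r_*^2}=v_*+Z,
\]
where
\[
Z=\frac\delta{2b^2r_*}\big(0,\ 0,\ a\sqrt{1-a}\,e_-,\ -(1-a)\sqrt a\,e_+,\ 0\big),\qquad\langle Z,Y^*\rangle=0 .
\]
For the lift $Y$ of $f$ we now use the test field
\[
V=\big(1+\langle Z,Y\rangle\big)\,v+Z ,
\]
which satisfies $\langle V,Y\rangle=-1$. Regard $\mathcal R(s,X):=\E_V-\E_v$, computed from \eqref{EV}, as a functional of $s$ and of an arbitrary $\R^{n+1}$-valued map $X$. By Lemma \ref{observation}, including its equality case,
\begin{equation}\label{R}
\widehat\W(f)\ge\E_v+\mathcal R(s,X),\qquad\widehat\W(f_{(a,b)})=\E_*+\mathcal R(s_*,X^*).
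\end{equation}

The integrand of $\mathcal R$ is a fixed polynomial in $s$, $c$ and the scalar products of $X$, $\partial_iX$, $Z$, $\partial_iZ$, $(e^{iu},0)$ and $(ie^{iu},0)$. It has degree at most two in $dX$, and each of its terms contains $Z$ or $\partial_iZ$, which are $O(\delta)$. Since $|X-X^*|\le2$ pointwise and $dX^*$ is bounded, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{split}
\mathcal R(s,X)={}&\mathcal R(s_*,X^*)+\av\big(\Lambda\cdot(X-X^*)\big)\\
&+O(\delta)\big(|s-s_*|+\|X-X^*\|^2_{W^{1,2}}\big).
\end{split}
\end{equation}
Here $\Lambda=O(\delta)$ is the $L^2$-gradient of $\mathcal R(s_*,\cdot)$ at $X^*$.

The functional $\mathcal R$ and the map $X^*$ are invariant under translations of the torus, combined with the rotations of $\C^3$ given by the characters $e^{iu}$, $e_-$, $e_+$. So $\Lambda$ is invariant too, that is,
\[
\Lambda=(\Lambda_1e^{iu},\ \Lambda_-e_-,\ \Lambda_+e_+,\ \Lambda_0)
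\]
with constants $\Lambda_1,\Lambda_\pm\in\C$ and $\Lambda_0\in\R^{n-5}$. The linear term in \eqref{taylor} therefore involves only $w-w_*$, the numbers $(\zeta_\pm-\zeta^*_\pm)\cdot\overline{\zeta^*_\pm}$, and the mean of $X-X^*$, which is zero. By \eqref{close} we obtain $\mathcal R(s,X)=\mathcal R(s_*,X^*)+O(\delta G)$.

\subsection*{Step (3): conclusion}
Combining this with \eqref{R} and Theorem \ref{quantitative} yields
\[
\widehat\W(f)\ge\widehat\W(f_{(a,b)})+\big(\tfrac1{200}-C\delta\big)\,G
\]
with a universal constant $C$. For $\delta$ below a universal bound this forces $G=0$. Then \eqref{close} gives $s=s_*$ and $X=X^*$. Hence $Y=Y^*$ and $f=f_{(a,b)}$.
\end{proof}

\section{Instability in long rhombic classes}\label{instability}

\begin{proof}[Proof of Proposition \ref{Unstable}]
Let $a=\frac12$ and $m=b^2-\frac14$. Let $\gamma(u)$ be a $2\pi$-periodic curve in the hyperbolic plane $H^2\subset\R^{2,1}$, and let $\phi(u)$ be a real function with
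\[
\langle\gamma',\gamma'\rangle+\phi'^2=b^2,\qquad\phi(u+2\pi)=\phi(u)+\pi .
\]
Then $Y=(\gamma,\,e^{ix}\cos\phi,\,e^{ix}\sin\phi)$ is a lift of a conformal immersion of $T^2_{(1/2,b)}$ into $S^5$, with conformal factor $b^2$. For $\gamma=(\sqrt{m+1},\sqrt m\,e^{iu})$ and $\phi=u/2$ this immersion is congruent to $f_{(1/2,b)}$.

Expand $\gamma=\sum_{l\in\Z}\gamma_le^{ilu}$ and $\chi:=e^{i\phi}=\sum_{l\in\Z+1/2}\chi_le^{ilu}$. By \eqref{lift},
\[
4b^2\widehat\W=\av\big(\langle\gamma'',\gamma''\rangle+|\chi''-b^2\chi|^2\big).
\]
The quantities $\langle\gamma',\gamma'\rangle+|\chi'|^2$ and $|\chi|^2$ are fixed. So up to an additive constant $4b^2\widehat\W$ equals
\[
Q=\sum_ll^2(l^2-1)\langle\gamma_l,\overline{\gamma_l}\rangle+\sum_l\big(l^2-\tfrac14\big)\big(l^2+2b^2-\tfrac34\big)|\chi_l|^2 .
\]
The flat torus lies in the kernel of this quadratic form.

For real $A,B$ and small $\tau$ take
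\[
\gamma=\big(\sqrt{1+|z|^2},\,z\big),\qquad z=R\,e^{iu}+\tau\big(Ae^{3iu}+Be^{-iu}\big),
\]
and define $\phi$ by $\phi(0)=0$ and $\phi'=\sqrt{b^2-\langle\gamma',\gamma'\rangle}$. By the implicit function theorem the condition $\phi(2\pi)=\pi$ determines a smooth function $R=\sqrt m+O(\tau^2)$. To first order in $\tau$, the time component of $\gamma$ changes by $\tau\sqrt{m/(m+1)}\,(A+B)\cos2u$. The function $\phi$ changes by $\tau L\sin2u$, where $L=\sqrt m\,(B-3A)$. Consequently
\[
Q=\tau^2\Big(72A^2+(4m+10)L^2-\frac6{m+1}\big(4\sqrt m\,A+L\big)^2\Big)+O(\tau^3).
\]
The parameters $A$ and $L$ are arbitrary. The bracket takes negative values exactly when
\[
\frac6{m+1}\Big(\frac{16m}{72}+\frac1{4m+10}\Big)>1 .
\]
This is equivalent to $(m-2)(2m+3)>0$, that is, to $b>\frac32$.
\end{proof}

\end{document}
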